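# Simple Hamiltonian manifolds via one exponential map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hausmann and Holm proved that a semi-free Hamiltonian circle manifold with two fixed components is determined, up to equivariant diffeomorphism, by the double coset of a gluing map. We give a short proof that uses no normal form theorem. For the normalized moment map $f$, the equation $|df|^2=4f(1-f)$ is linear in the dual metric, so Taylor's formula and a partition of unity solve it. The exponential map of a solution supplies all the charts needed. The proof also gives the converse and removes the semi-free hypothesis.

## 1. The theorem and earlier proofs

A *simple Hamiltonian manifold* is a closed connected symplectic manifold $M$ with a Hamiltonian action of a torus $T$ whose fixed set has two components $M_0,M_1$. The moment image is a segment, so $T$ acts through a surjective character $\chi:T\to S^1$ and an effective circle action. We normalize $\chi$ and the circle's moment map $\Phi$ so that $\Phi(M_0)=0$ and $\Phi(M_1)=\ell>0$. Put
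$$f=f_0=\Phi/\ell,\qquad f_1=1-f.$$
Let $\nu_i$ be the normal bundle of $M_i$, of complex rank $r_i$. One calls $M$ a *weight* manifold if the circle acts on $\nu_0$ with a single weight.

Fix Hermitian bundles $E_i\to B_i$, with unit disc and sphere bundles $D_i$ and $S_i$. Let $T$ act on $E_0$ by $\chi$ and on $E_1$ by $\chi^{-1}$. We consider weight manifolds with diffeomorphisms $\alpha_i:B_i\to M_i$ such that $\alpha_i^*\nu_i\cong E_i$.

A *disc chart* is an equivariant diffeomorphism $\beta_i:D_i\to\{f_i\le \frac12\}$ that extends $\alpha_i$ and satisfies $f_i(\beta_i(v))=|v|^2/2$. A pair of disc charts has a *gluing map*
$$\psi=\beta_0^{-1}\beta_1:S_1\to S_0 .$$
Let $\mathcal E$ be the space of equivariant diffeomorphisms $S_1\to S_0$. We write $\simeq$ for smooth equivariant isotopy, so $\pi_0\mathcal E=\mathcal E/\!\simeq$. Let $\hat{\mathcal G}_i$ be the group of equivariant isometric vector bundle automorphisms of $E_i$, covering arbitrary diffeomorphisms of $B_i$. Let $\mathcal G_i$ be the subgroup covering the identity. The invariants $\Psi,\Psi^1,\Psi^{01}$ are the classes of $\psi$ in
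$$\mathcal G_0\backslash\pi_0\mathcal E/\mathcal G_1,\qquad 
\mathcal G_0\backslash\pi_0\mathcal E/\hat{\mathcal G}_1,\qquad 
\hat{\mathcal G}_0\backslash\pi_0\mathcal E/\hat{\mathcal G}_1 .$$
Hausmann and Holm define them using particular disc charts. The following is their main theorem [HH, Theorem 4.4], together with the results on which its statement rests [HH, Lemmas 2.6 and 4.3].

**Theorem 1.** *Disc charts exist, and all choices give the same invariants. Let $M,M'$ have the same character $\chi$. In each of the following cases there is a $T$-equivariant diffeomorphism $h:M\to M'$ with $\Phi'\circ h=(\ell'/\ell)\Phi$.*

*(a) $\Psi(M)=\Psi(M')$. Here one can require $h\alpha_i=\alpha_i'$ for $i=0,1$.*

*(b) $\Psi^1(M)=\Psi^1(M')$. Here one can require $h\alpha_0=\alpha_0'$.*

*(c) $\Psi^{01}(M)=\Psi^{01}(M')$.*

### Earlier proofs

Most of the work lies in constructing the charts and controlling the choices. The proof in [HH] first applies the equivariant symplectic neighbourhood theorem. It then straightens an almost complex structure near each $M_i$ and follows gradient lines. It checks independence of three kinds of choices, using contractibility of the space of compatible almost complex structures. Finally it compares manifolds glued along their boundaries.

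The shortest alternative I know is sketched, for the charts, in [HH, Remark 2.7]. One starts from the equivariant Morse–Bott lemma ([Was, Lemma 4.1]; see [Me] for a short proof by linearization of vector fields). One then enlarges the resulting small tubes by a flow adapted to them, and glues along collars.

Without a group action, Ge classified double disc bundles by double cosets [Ge, Corollary 2.5], taking the disc bundles as given. Metrics for which $|df|^2$ is a function of $f$ are known to give such decompositions [Wan], [KLR, Lemma 2.1]. Qian and Tang [QT, §2] construct such metrics, but they start from the Morse–Bott lemma and the decomposition. Their construction therefore gives no shortcut to Theorem 1.

### What is new

We construct the metric first, directly from Taylor's formula (Lemma 3). This has three effects.

- No local model is needed. We use no symplectic neighbourhood theorem, Morse–Bott lemma or linearization theorem.
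- No small tube has to be enlarged or matched to a flow. The charts are exponential maps, so they are automatically smooth along $M_i$.
- Each chart covers all of $M\setminus M_{1-i}$. The map $h$ is given by one formula, with no gluing along a boundary.

The tools are Taylor's formula, the inverse function theorem, averaging, and elementary facts about geodesics. I claim no novelty for the remaining devices, all of which are proved below. The geodesic argument is of the kind used in [Wan, KLR]. The dilation argument is classical and appears in [Ge, Proposition 2.3]. Spreading an isotopy over level sets is also the last step in [HH].

Sections 2 and 3 contain the whole proof of Theorem 1. They also prove the converses of (a)–(c) and cover non-weight manifolds, neither of which is in [HH]. Section 4 derives the other classification theorems of [HH].

## 2. The classification

The symplectic form plays no role in this section. Let $G$ be a compact Lie group. A *two-ended $G$-manifold* is a closed connected $G$-manifold $M$ with an invariant smooth function $f:M\to[0,1]$ such that:

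- the critical set is the union of $M_0=f^{-1}(0)$ and $M_1=f^{-1}(1)$;
- each $M_i$ is a nonempty connected submanifold of codimension at least $2$;
- the Hessian of $f$ is nondegenerate on each normal bundle $\nu_i$.

Put $f_0=f$ and $f_1=1-f$, and give $\nu_i$ the *Hessian norm* $|v|^2=\frac12\operatorname{Hess}f_i(v,v)$.

Fix Euclidean $G$-vector bundles $E_i\to B_i$. A *marking* of $M$ is a pair of diffeomorphisms $\alpha_i:B_i\to M_i$ that lift to equivariant isometric bundle isomorphisms $\gamma_i:E_i\to\nu_i$. Disc charts, gluing maps, $\mathcal E$, $\mathcal G_i$ and $\hat{\mathcal G}_i$ are defined as in Section 1.

**Theorem 2.** *Every marked two-ended $G$-manifold has disc charts. Let $\psi,\psi'$ be the gluing maps of any disc charts on two such manifolds $M,M'$, and let $I\subset\{0,1\}$. The following are equivalent.*

*(A) There is an equivariant diffeomorphism $h:M\to M'$ with $f'h=f$, and with $h\alpha_i=\alpha_i'$ for $i\in I$.*

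*(B) $\psi'\simeq g_0\psi g_1^{-1}$ for some $g_i\in\hat{\mathcal G}_i$, with $g_i\in\mathcal G_i$ for $i\in I$.*

### The metric

**Lemma 3.** *$M$ has an invariant Riemannian metric with $|df|^2=4f(1-f)$.*

*Proof.* Put $u=4f(1-f)$. We seek the dual metric, a positive definite quadratic form $Q$ on $T^*M$ with $Q(df)=u$. These conditions are preserved by pointwise convex combinations and by $G$. By a partition of unity and averaging, it suffices to find $Q$ near each point, with no invariance required.

Near a regular point, take any positive definite $Q$ and multiply it by $u/Q(df)$.

Near a point of $M_i$, choose coordinates $(x,y)$ with $M_i=\{y=0\}$, and put $p_j=\partial f/\partial y_j$. By nondegeneracy, $(x,p)$ are also local coordinates, and $M_i=\{p=0\}$. Consider
$$u-\sum_a(\partial f/\partial x_a)^2,$$
with derivatives taken in the coordinates $(x,y)$. This function and its differential vanish on $M_i$. Since $\partial f/\partial x_a=O(|y|^2)$, its normal Hessian is $4\operatorname{Hess}f_i$, which is positive definite. Taylor's formula in $p$ therefore gives
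$$u=\sum_a\Big(\frac{\partial f}{\partial x_a}\Big)^2+\sum_{j,k}A_{jk}\frac{\partial f}{\partial y_j}\frac{\partial f}{\partial y_k},$$
where $(A_{jk})$ is smooth, symmetric and positive definite near the point. Take
$$Q\Big(\sum\xi_a\,dx_a+\sum\eta_j\,dy_j\Big)=\sum\xi_a^2+\sum A_{jk}\eta_j\eta_k.\qquad\square$$

### The charts

**Lemma 4.** *There are equivariant diffeomorphisms*
$$e_i:\{v\in E_i:|v|<\sqrt2\}\to M\setminus M_{1-i}$$
*that extend $\alpha_i$ and satisfy $f_i(e_i(v))=|v|^2/2$, and there is $\tau\in\mathcal E$, such that*
$$e_1(s'w)=e_0(s\,\tau(w))\qquad(w\in S_1,\ \ s,s'>0,\ \ s^2+s'^2=2).\tag{1}$$

*Proof.* Use the metric of Lemma 3, and identify $\nu_i$ with $TM_i^\perp$. For now, norms on $\nu_i$ are Riemannian. The function $\rho=\arcsin\sqrt f$ is continuous on $M$. On $M^\circ=M\setminus(M_0\cup M_1)$ it is smooth, with $|\nabla\rho|=1$. Its gradient lines are geodesics, because for every vector $Z$,
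$$\langle\nabla_{\nabla\rho}\nabla\rho,Z\rangle=\langle\nabla_Z\nabla\rho,\nabla\rho\rangle=\tfrac12Z(|\nabla\rho|^2)=0.$$

For $x\in N=\rho^{-1}(\pi/4)$, let $c_x:[0,\pi/2]\to M$ be the geodesic with velocity $\nabla\rho(x)$ at time $\pi/4$. Then $\rho(c_x(t))=t$. Since $\rho:M^\circ\to(0,\pi/2)$ is proper, the gradient flow $(x,t)\mapsto c_x(t)$ is a diffeomorphism $N\times(0,\pi/2)\to M^\circ$.

Every path from $M_0$ to $M_1$ crosses $M^\circ$ from $\rho=0$ to $\rho=\pi/2$, so it has length at least $\pi/2$. Thus $c_x$ is a shortest such path, and by first variation it is orthogonal to $M_0$ and $M_1$. We get maps to the unit normal bundles,
$$n_i:N\to S(\nu_i),\qquad n_0(x)=\dot c_x(0),\quad n_1(x)=-\dot c_x(\pi/2).$$
Each $n_i$ is an embedding, since it is the section $\pm\nabla\rho|_N$ of $TM$ followed by the geodesic flow for a fixed time. Source and target are closed manifolds of dimension $\dim M-1$, and the target is connected. So $n_i$ is a diffeomorphism.

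We have
$$\exp(t\,n_0(x))=c_x(t)=\exp\big((\tfrac\pi2-t)\,n_1(x)\big).\tag{2}$$
Hence $\exp$ maps $\{v\in\nu_i:0<|v|<\pi/2\}$ diffeomorphically onto $M^\circ$. On the zero section it is the identity and has invertible derivative. It is therefore a diffeomorphism $\{|v|<\pi/2\}\to M\setminus M_{1-i}$, and $f_i(\exp v)=\sin^2|v|$. This formula also shows that the Riemannian norm on $\nu_i$ is the Hessian norm.

Finally, rescale the radius by setting
$$e_i(\sqrt2\,\sin t\cdot z)=\exp(t\,\gamma_i(z))\qquad(z\in S_i,\ 0\le t<\pi/2).$$
The rescaling is a diffeomorphism, including at $t=0$, because $(\sin t)/t$ is a smooth positive function of $t^2$. With $\tau=\gamma_0^{-1}n_0n_1^{-1}\gamma_1$, equation (2) becomes (1). All the maps are equivariant, since $f$ and the metric are invariant. $\square$

### Proof of Theorem 2

The restrictions $e_i|_{D_i}$ are disc charts, with gluing map $\tau$.

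**(A) implies (B).** The maps $F_i=\beta_i'^{-1}h\beta_i$ are equivariant norm-preserving diffeomorphisms of $D_i$, and $\psi'=F_0\psi F_1^{-1}$. The family $v\mapsto s^{-1}F_i(sv)$, $0<s\le1$, extends smoothly to $s=0$. Indeed, in local trivializations $F_i(x,y)=(a(x,y),\,b(x,y)y)$ for a smooth matrix function $b$, and the family is
$$(x,y)\mapsto(a(x,sy),\,b(x,sy)y).$$
Its value $g_i$ at $s=0$ is equivariant, fibrewise linear and norm-preserving, and it covers $\alpha_i'^{-1}h\alpha_i$. Restricting the family to $S_i$ gives $F_i\simeq g_i$, which proves (B).

The case $h=\mathrm{id}$, $I=\{0,1\}$ shows that the class of $\psi$ in $\mathcal G_0\backslash\pi_0\mathcal E/\mathcal G_1$ does not depend on the disc charts.

**(B) implies (A).** By the last remark we may take $\psi=\tau$ and $\psi'=\tau'$. Then (B) says $g_0\simeq\tau'g_1\tau^{-1}$. Choose a smooth path $k_s$, $0<s<\sqrt2$, of equivariant diffeomorphisms of $S_0$, equal to $g_0$ near $0$ and to $\tau'g_1\tau^{-1}$ near $\sqrt2$. Define
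$$h(e_0(sz))=e_0'(s\,k_s(z))\qquad(z\in S_0).$$
This is an equivariant diffeomorphism $M^\circ\to M'^\circ$ with $f'h=f$. Near $M_0$ it equals $e_0'g_0e_0^{-1}$. Near $M_1$ it equals $e_1'g_1e_1^{-1}$, because by (1)
$$h(e_1(s'w))=h(e_0(s\,\tau w))=e_0'(s\,\tau'g_1w)=e_1'(s'g_1w).$$
So $h$ extends to a diffeomorphism $M\to M'$, and $h\alpha_i=\alpha_i'$ whenever $g_i\in\mathcal G_i$. $\square$

## 3. Proof of Theorem 1

It remains to match the definitions. Let $M$ be any simple Hamiltonian manifold. Let $X$ generate the circle action with period $1$, with the convention $\iota_X\omega=-d\Phi$. The critical points of $\Phi$ are the fixed points, so $M_0$ is its minimum set and $M_1$ its maximum set.

The Hermitian structure of $\nu_i$ is defined by an invariant compatible complex structure $J$. The bundle $\nu_i$ splits orthogonally into summands with nonzero weights $k$, on which $X$ has linearization $2\pi kJ$. Differentiating $\iota_X\omega=-d\Phi$ shows that the Hessian respects this splitting and that, on the summand of weight $k$,
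$$\operatorname{Hess}\Phi(v,v)=2\pi k\,\omega(v,Jv).\tag{3}$$
Hence $(M,\Phi/\ell)$ is a two-ended $T$-manifold, with positive weights on $\nu_0$ and negative weights on $\nu_1$. In particular, Theorem 2 applies to all simple Hamiltonian manifolds.

Suppose that one $\nu_i$ has a single weight $k$. Apply Lemma 4 with the normal bundles themselves as $E_0,E_1$. The $|k|$-th roots of unity act trivially on the dense set $M\setminus M_{1-i}$, so $|k|=1$ by effectiveness. The circle then acts freely on $S(\nu_i)$, and through $\tau$ on the other sphere bundle. Thus $T$ acts on $\nu_0$ by $\chi$ and on $\nu_1$ by $\chi^{-1}$.

By (3), the Hessian norms are now constant multiples of the Hermitian norms, so the $\alpha_i$ of Section 1 form a marking. Since $\chi$ is onto, equivariant real-linear automorphisms of $E_i$ are complex-linear. The groups in Sections 1 and 2 therefore agree.

Theorem 2 gives the existence of disc charts and the independence of the invariants. Taking $I=\{0,1\}$, $\{0\}$ and $\emptyset$ gives (a), (b) and (c), together with their converses. In particular, $\Psi$ is unchanged by equivariant symplectomorphisms that respect the $\alpha_i$. $\square$

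## 4. The other classification theorems of Hausmann and Holm

### The case $r_1=1$

Let $W=\mathbb P(\nu_0\oplus\mathbb C)$, with $T$ acting on the first summand, and put
$$\mu[v:z]=\frac{\ell\,|v|^2}{|v|^2+|z|^2}.$$
This is the smooth $T$-manifold, with its moment map, underlying the symplectic cut $\mathcal C_\chi(M_0,\nu_0,\ell)$ of [HH].

**Corollary 5** ([HH, Theorem 5.4]). *If $M$ is a simple Hamiltonian manifold with $r_1=1$, there is an equivariant diffeomorphism $h:W\to M$ with $\Phi h=\mu$ and $h|_{M_0}=\mathrm{id}$.*

*Proof.* By Section 3, all normal weights of $M$ are $\pm1$. The pair $(W,\mu/\ell)$ is two-ended. Its normal bundles are $\nu_0$ and a line bundle $\nu_1^W$ over $\mathbb P(\nu_0)$. Apply Lemma 4 to $M$ and $W$, each marked by its own normal bundles, to get $\tau$ and $\tau_W$.

The map $\tau^{-1}\tau_W:S(\nu_1^W)\to S(\nu_1)$ is an equivariant diffeomorphism of principal circle bundles. It therefore extends to an isometry $\gamma_1:\nu_1^W\to\nu_1$. If we mark $M$ using $\gamma_0=\mathrm{id}$ and this $\gamma_1$, its gluing map becomes $\tau\gamma_1=\tau_W$. Apply Theorem 2. $\square$

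### The symplectic classification

Theorems 6.2 and 6.3 of [HH] are stated for $r_1=1$. They treat the Euler class of $S(\nu_0)\to\mathbb P(\nu_0)$ as a class on $M_0$, and the proof identifies $M/S^1$ with $M_0\times[0,\ell]$. Both steps require $r_0=1$, so we make that hypothesis explicit.

Fix $\chi$, $\ell$, a closed connected symplectic manifold $(B^{2n},\sigma_0)$ and a Hermitian line bundle $L\to B$. Consider simple Hamiltonian manifolds with these $\chi$ and $\ell$ and with $r_0=r_1=1$, equipped with a symplectomorphism $\alpha_0:B\to M_0$ such that $\alpha_0^*\nu_0\cong L$. Let $\mathcal S$ be the set of their classes under equivariant symplectomorphisms respecting $\alpha_0$.

Choose a connection form $\theta$ on $S(L)$, with $\theta(X)=1$ and curvature $d\theta=R$. Then $[R]$ is the Euler class, with the sign that occurs in the Duistermaat–Heckman formula. Let $\mathcal D$ be the space of smooth paths $(\sigma_\lambda)_{0\le\lambda\le\ell}$ of symplectic forms on $B$ that start at $\sigma_0$ and satisfy $[\sigma_\lambda]=[\sigma_0]+\lambda[R]$.

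**Theorem 6** ([HH, Theorems 6.2 and 6.3]). *Taking reduced forms gives a bijection $\mathcal S\to\pi_0\mathcal D$. If $[R]=c[\sigma_0]$ for some $c\in\mathbb R$ and $\mathcal D$ is nonempty, then $\mathcal D$ is path connected.*

*Proof.* Let $W=\mathbb P(L\oplus\mathbb C)$. Call an invariant symplectic form on $W$ *admissible* if it has moment map $\mu$ and restricts to $\sigma_0$ on $B=\mu^{-1}(0)$. By Corollary 5, $\mathcal S$ is the set of admissible forms modulo equivariant diffeomorphisms fixing $B$ pointwise. We write down all admissible forms, adapting the formula for free actions in [MS, Proposition 5.8].

*Step 1: smoothness at fixed points.* Let $q:W\to B\times[0,\ell]$ be given by the bundle projection and $\mu$. We suppress pullbacks by $q$. Near a fixed point there are base and fibre coordinates $(x,\zeta)$ in which the circle rotates $\zeta\in\mathbb C$, and $\mu$ is $|\zeta|^2$ or $\ell-|\zeta|^2$.

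Pull $\theta$ back to $W^\circ$ by $[v:1]\mapsto v/|v|$. Locally it is $\pm\frac1{2\pi}d\arg\zeta$ plus a form on the base. So $d\mu\wedge\theta$ extends smoothly to $W$ and is an area form on each fibre. Hence
$$\kappa=d(\mu\theta)=d\mu\wedge\theta+\mu R$$
extends to a closed invariant form on $W$. It satisfies $\iota_X\kappa=-d\mu$ and restricts to $0$ on $B$.

Every invariant function on $W$, and every invariant form killed by $\iota_X$, descends smoothly to $B\times[0,\ell]$. This is clear on $W^\circ$, where $q$ is a circle bundle. Near a fixed point, such a form is determined by its restriction to the slice $\zeta=r\in\mathbb R$. That restriction is invariant under $r\mapsto-r$. By Whitney's theorem [Wh], a smooth function of $(x,r)$ that is even in $r$ is a smooth function of $(x,r^2)$. So the restriction is $a(x,r^2)+d(r^2)\wedge b(x,r^2)$ for smooth families $a,b$ of forms on the base, as required.

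*Step 2: all admissible forms.* If $\omega$ is admissible, then $\omega-\sigma_0-\kappa$ descends to a closed form $\eta$ on $B\times[0,\ell]$ that restricts to $0$ on $B\times\{0\}$. Thus $\eta=dA$, where $A_\lambda=\int_0^\lambda\iota_{\partial_s}\eta\,ds$ is a smooth path of 1-forms on $B$ with $A_0=0$. So $\omega$ equals
$$\omega_A:=\sigma_0+\kappa+dA=\sigma_\mu+d\mu\wedge(\theta+\dot A_\mu),
\qquad\text{where }\ \sigma_\lambda=\sigma_0+\lambda R+d_BA_\lambda .$$

For any smooth path $A$ with $A_0=0$, we have
$$\omega_A^{n+1}=(n+1)\,\sigma_\mu^n\wedge d\mu\wedge\theta.$$
Hence $\omega_A$ is admissible exactly when $(\sigma_\lambda)\in\mathcal D$, and then the $\sigma_\lambda$ are its reduced forms. Every element of $\mathcal D$ arises in this way: take for $A_\lambda$ the Hodge primitive of the exact form $\sigma_\lambda-\sigma_0-\lambda R$.

*Step 3: equivalent forms give the same component.* This argument is from [HH]. An equivalence $h^*\omega'=\omega$ preserves $\mu$. By Step 1 it induces a smooth path $h_\lambda$ of diffeomorphisms of $B$, with $h_0=\mathrm{id}$ and $h_\lambda^*\sigma_\lambda'=\sigma_\lambda$. Then $(h_{t\lambda}^*\sigma'_\lambda)_\lambda$, $0\le t\le1$, joins $\sigma'$ to $\sigma$ in $\mathcal D$.

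*Step 4: the converse.* The set $\mathcal D$ is open in a locally convex affine space. So two points in one component are joined by finitely many segments in $\mathcal D$, and Step 2 lifts the vertices to admissible forms. It therefore suffices to compare $\omega_A$ and $\omega_{A'}$ when the segment between their reduced paths lies in $\mathcal D$.

By Step 2, every $\omega_t=\omega_A+t\,d(A'-A)$, $0\le t\le 1$, is then symplectic. Following Moser, define $Y_t$ by $\iota_{Y_t}\omega_t=A-A'$. This vector field is invariant and vanishes on $B$. Its flow $\phi_t$ satisfies $\frac{d}{dt}\phi_t^*\omega_t=0$, so $\phi_1$ is an equivalence. This proves the bijection.

*Step 5: proportional classes.* Suppose $[R]=c[\sigma_0]$ and $\sigma\in\mathcal D$. If $B$ is a point, so is $\mathcal D$. Otherwise $[\sigma_\lambda]\neq0$ for all $\lambda$, which forces $1+c\lambda>0$ on $[0,\ell]$. The paths
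$$\lambda\mapsto\frac{1+c\lambda}{1+ct\lambda}\,\sigma_{t\lambda}\qquad(0\le t\le1)$$
lie in $\mathcal D$ and join $\lambda\mapsto(1+c\lambda)\sigma_0$ to $\sigma$. $\square$
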